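\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title[Uniqueness for the dynamics of multiplicative chaos]{Uniqueness for the Langevin dynamics of Gaussian multiplicative chaos}
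\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Langevin equation of a subcritical Gaussian multiplicative chaos with respect to the Fisher--Rao metric. For a general class of Gaussian fields, we prove that it has exactly one symmetric Markov solution, and that this solution is the limit of finite-dimensional Langevin flows. In the conservative regime, uniqueness holds among all stationary reversible solutions, Markov or not. This gives uniqueness and smooth approximation for the stochastic $Q$-curvature flow in dimensions four and higher, where there is no maximum principle, at every subcritical noise strength. The main step identifies the Dirichlet energy of a functional with the asymptotic error made in estimating it from a Poisson sample of the chaos.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

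Let $S$ be a compact metric space, and let $\CM$ be the space of nonzero finite Borel measures on $S$ with the weak topology. We write $\omega(h)=\int h\,d\omega$ and call $V=\omega(1)$ the volume of $\omega$. A function $h$ deforms $\omega$ into $e^{th}\omega$, and the Fisher--Rao metric assigns to this deformation the squared length $\omega(h^2)$. On the volume forms of a conformal class it is also known as the Calabi metric. This paper concerns the Langevin flow, in this metric, of a random measure whose logarithm is Gaussian.

If $S$ is finite and $X=(\log\omega_x)_{x\in S}$ is centered Gaussian with inverse covariance $P$, the flow is
\[
 d\omega_x=-(PX)_x\,dt+\sqrt{2\omega_x}\,dB_x\;,\qquad x\in S\;.
\]
Its coefficients are smooth as long as the masses are positive. The situation is different when $S$ is a manifold of dimension $n$ and $P$ is an elliptic operator of order $n$. Then $X$ is a log-correlated distribution, $\omega$ is a singular measure, and the formal equation
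\begin{equation}\label{formal}
 \partial_t\omega=-PX+\sqrt{2\omega}\;\dot W\;,\qquad \omega={:}e^{X}{:}\;,
\end{equation}
with $\dot W$ a spacetime white noise, is quasilinear and critical under scaling. It lies outside the pathwise theories of subcritical stochastic PDEs.

Weak solutions can nevertheless be built from Dirichlet forms. Dub\'edat and Shen \cite{DS22} did this for $n=2$, where \eqref{formal} is the stochastic Ricci flow, and they listed the convergence of approximation schemes among their open problems. Piazza \cite{Pia25} extended the construction to all even $n$, where \eqref{formal} is the stochastic $Q$-curvature flow. Both papers select one closed extension of a form defined on cylinder functions. This does not show that the equation determines the process, or that smooth flows converge to it. Such statements can fail already for weighted Laplacians in finite dimensions, because smooth functions need not be dense among functions of finite energy \cite{Zhi98,Ebe99}. When $n\ge4$ there is the further difficulty that $P$ has no maximum principle, so solutions cannot be compared with each other.

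Our aim is to prove uniqueness and convergence. The proof uses no structure of $P$, so we work with a general Gaussian field.

\subsection{Multiplicative chaos}\label{sec:chaos}

Fix $m\in\CM$ with full support and linearly independent functions $e_0=1,e_1,e_2,\dots$ in $C(S)$. Let $\CT_k$ be the span of $e_0,\dots,e_k$, and suppose that $\CT=\bigcup_k\CT_k$ is dense in $C(S)$. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussians under $\PP$. The measures
\[
 M_k=\exp\Big(\sum_{i=1}^k\big(\xi_ie_i-\tfrac12e_i^2\big)\Big)\,m
\]
form a positive martingale. Its almost sure weak limit $M$ is the Gaussian multiplicative chaos of the field $\sum_i\xi_ie_i$ \cite{Kah85}. We fix $\theta\in\R$ and assume throughout:
\begin{enumerate}
\item[(H1)] The chaos is subcritical, that is, $\E[M(1)]=m(1)$.
\item[(H2)] For every $r\ge1$, the measure $\E[M^{\otimes r}]$ on $S^r$ is $\sigma$-finite.
\item[(H3)] $\E[M(1)^{-p\theta}]<\infty$ for some $p>1$.
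\end{enumerate}

\begin{remark}
Condition (H2) does not ask for finite moments. It holds for log-correlated fields in the whole subcritical range; see Section \ref{sec:geometry}.
\end{remark}

We add a zero mode $\xi_0\in\R$ and set
\[
 \omega=e^{\xi_0}M\;,\qquad \mu=e^{\theta\xi_0}d\xi_0\otimes\PP\;.
\]
We also allow a potential
\[
 U(\omega)=a\log\omega(f_1)+\omega(f_2)\;,\qquad DU(\omega)=\frac{af_1}{\omega(f_1)}+f_2\;,
\]
where $a\in\R$, $f_1,f_2\in C(S)$ and $f_1>0$. Let $\tilde\nu=e^{U(\omega)}\mu$, and let $\nu$ be the image of $\tilde\nu$ under $\xi\mapsto\omega$. This is a Radon measure on $\CM$. Put $\vartheta=\theta+a$. We say that we are in the \emph{conservative regime} if $\vartheta\ge1$ and $f_2<0$. In that case $\nu$ is finite.

\subsection{The Langevin equation}

For $h=\sum_{i\ge0}h^ie_i\in\CT$, define
\[
 \ell_h=\sum_{i\ge1}h^i\xi_i-\theta h^0\;,\qquad b_h(\omega)=\omega(h\,DU)-\mu[\ell_h\,|\,\omega]\;.
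\]
We fix Borel versions of $b_h$ which are linear in $h$. The sum in $\ell_h$ is the pairing of $PX$ with $h$. The conditional expectation can be dropped whenever the field is a measurable function of its chaos, but we will not need to know this. The Langevin equation of $\nu$ is
\begin{equation}\label{sde}
 d\omega_t(h)=b_h(\omega_t)\,dt+\sqrt{2\omega_t(h^2)}\,dB^h_t\;,\qquad h\in\CT\;.
\end{equation}

The sets $K_j=\{1/j\le V\le j\}$ are compact and exhaust $\CM$. We call them \emph{windows}. Let $\CM_\delta=\CM\cup\{\delta\}$ be the one-point compactification, so that a path tends to $\delta$ when its volume tends to $0$ or $\infty$. Functions on $\CM$ are extended by zero at $\delta$.

\begin{definition}\label{def:sol}
A \emph{weak solution} is a continuous $\CM_\delta$-valued process, absorbed at $\delta$ at a time $\zeta\in(0,\infty]$, such that for every $h\in\CT$,
\[
 Y^h_t=\omega_t(h)-\omega_0(h)-\int_0^tb_h(\omega_s)\,ds
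\]
is a continuous local martingale on $[0,\zeta)$ with quadratic variation $2\int_0^t\omega_s(h^2)\,ds$. A \emph{symmetric Markov solution} is a Markov process $(\mathbf P_z)_{z\in\CM_\delta}$ whose transition function is $\nu$-symmetric on $\CM$, and which is a weak solution under $\mathbf P_z$ for $\nu$-almost every $z$.
\end{definition}

The equation has a natural finite-dimensional version. The measures $\omega^k=e^{\xi_0}M_k$ form a family parametrized by $\R^{k+1}$. On this family the Fisher--Rao metric is $A_k(\omega^k)$, where
\[
 A_k(\omega)=\big(\omega(e_ie_j)\big)_{0\le i,j\le k}\;.
\]
Let $\nu^k$ be the measure $e^{U(\omega^k)}\mu$, viewed on $\R^{k+1}$, and let $(\CE^k,H^k)$ be the closure in $L^2(\nu^k)$ of
\begin{equation}\label{galerkin}
 \CE^k(F)=\int\nabla F\cdot A_k(\omega^k)^{-1}\nabla F\,d\nu^k\;,\qquad F\in C_c^\infty(\R^{k+1})\;.
\end{equation}
This form defines an elliptic diffusion with smooth coefficients, killed if it explodes. We call its image $(\omega^k_t)$ in $\CM$ the $k$-th \emph{Galerkin flow}.

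\subsection{The stochastic $Q$ flow}\label{sec:Q}

Our main example is the following. Let $(S,g)$ be a closed connected manifold of even dimension $n$ with volume measure $m$ and constant $Q$-curvature $Q$. Write $Q(1)=Qm(1)$. Suppose that its critical GJMS operator $P=(-\Delta)^{n/2}+\cdots$ is nonnegative and vanishes only on constants. For a metric $e^{2\phi_t}g$ with volume form $\omega_t$, the flows of \cite{Pia25} are
\begin{equation}\label{Qflow}
\begin{aligned}
 d\omega_t(h)={}&-n\big(m(\phi_tPh)+\rho Qm(h)-c(\omega_t)\,\omega_t(fh)\big)\,dt\\
 &+n\sigma\sqrt{\omega_t(h^2)}\,dB^h_t\;,
\end{aligned}
\end{equation}
with $f\in C^\infty(S)$. The Liouville flow (LQF) has $c=1$. The normalized flow (NQF) has $\rho=1$, $f>0$ and $c(\omega)=Q(1)/\omega(f)$. Let $Q_*=(4\pi)^{n/2}(n/2-1)!$ be the total $Q$-curvature of the round sphere. The relevant range of parameters is
\begin{equation}\label{range}
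 0<\sigma^2<2Q_*/n\;,\qquad \rho Q(1)<Q_*\;.
\end{equation}
The first inequality is subcriticality of the chaos. In \cite{Pia25} the manifold is locally conformally flat, and $\phi_t$ is recovered from $\omega_t$. On other manifolds we read $m(\phi_tPh)$ as a conditional expectation, as in the definition of $b_h$.

\subsection{Uniqueness and convergence}

We can now state our results.

\begin{theorem}\label{thm:unique}
Assume (H1)--(H3).
\begin{enumerate}[(i)]
\item Equation \eqref{sde} has a symmetric Markov solution. Any two such solutions have the same law from $\nu$-almost every starting point.
\item In the conservative regime this solution has infinite lifetime. Let $(\omega_t)$ be any weak solution with $\zeta=\infty$ such that each $\omega_t$ has law $\nu/\nu(\CM)$, and such that $(\omega_{T-t})_{t\le T}$ is a weak solution on $[0,T]$ for every $T$. Then $(\omega_t)$ has the law of the stationary symmetric Markov solution.
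\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:galerkin}
Assume (H1)--(H3), and let $(\omega_t)$ be the symmetric Markov solution. For all $0=t_0<\dots<t_r$ and $\varphi_0,\dots,\varphi_r\in C_c(\CM)$,
\[
 \lim_{k\to\infty}\mathbf E_{\nu^k}\Big[\prod_{i=0}^r\varphi_i(\omega^k_{t_i})\Big]=\mathbf E_\nu\Big[\prod_{i=0}^r\varphi_i(\omega_{t_i})\Big]\;.
\]
In the conservative regime, the stationary Galerkin flows converge in law in $C([0,\infty),\CM)$ to the stationary solution.
\end{theorem}

No rescaling of time is needed in Theorem \ref{thm:galerkin}. For the $Q$ flow we obtain the following.

\begin{corollary}\label{cor:Q}
In every even dimension and throughout the range \eqref{range}, each of NQF and LQF has exactly one symmetric Markov solution, up to a null set of starting points. It is the limit, in the sense of Theorem \ref{thm:galerkin}, of Langevin flows for the Calabi metric on finite-dimensional families of smooth conformal metrics. For LQF with $f<0$ and $\sigma^2\le-2\rho Q(1)/n$, the conclusions for the conservative regime hold as well.
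\end{corollary}

Both theorems rest on one formula. Take $U=0$, and suppose we observe a Poisson point process of intensity $N\omega$. Let $R_N(F)$ be the integrated squared error made when a functional $F$ is estimated by its posterior mean. Theorem \ref{thm:sampling} shows that every weakly differentiable, square-integrable $F$ of finite energy supported in a window is a limit of cylinder functions, and that its energy is
\begin{equation}\label{risk}
 \CE(F)=\lim_{N\to\infty}NR_N(F)\;.
\end{equation}
The reason is that the posterior law of the field is log-concave, and its potential has Hessian at least $N$ times the Fisher--Rao metric. We apply the Brascamp--Lieb inequality twice, to $F$ and to the linear functionals $\omega(g)$. Together these bounds show that sampling and averaging smooths $F$ without increasing its energy in the limit.

Section \ref{sec:calculus} sets up the calculus for $\nu$, and Section \ref{sec:sampling} proves \eqref{risk}. Section \ref{sec:dynamics} deduces the two theorems. Section \ref{sec:applications} proves Corollary \ref{cor:Q} and describes what remains open.

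Several ingredients come from earlier work. The cylinder functions, the integration by parts and the existence part of Theorem \ref{thm:unique} follow \cite{DS22,Pia25}. Reducing Markov uniqueness to an equality of weak and strong Sobolev spaces is classical \cite{AKR90,RZ92,Ebe99}. The use of time reversal goes back to \cite{LZ88}, and the class of solutions in Theorem \ref{thm:unique}(ii) is modeled on energy solutions \cite{GP18}. Our smoothing operator is an infinite-dimensional version of the Sz\'asz--Durrmeyer operator \cite{MT85}. Gaining convexity from a noisy observation is the principle of stochastic localization \cite{Eld13,CE22}. For Gaussian observations and the Euclidean metric, the analogous energy contraction appears in \cite{KP23}, and functional inequalities are related to Bayes risks in \cite{LZ26}.

On spaces of measures, the closest results we know are those of Dello Schiavo and Sodini. In \cite{DSS25} they prove density of cylinder functions in metric Sobolev spaces, which are defined by relaxing Lipschitz functions rather than by weak derivatives. In \cite{DSS26} they prove essential self-adjointness for the Gamma and Vershik diffusions by reducing to the motion of a single atom. A multiplicative chaos of a log-correlated field has no such decomposition.

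\section{Calculus for the symmetrizing measure}\label{sec:calculus}

In this section we define two Sobolev spaces $H\subset W$. The smaller one gives a solution of \eqref{sde}. The larger one will contain the form domain of every symmetric Markov solution.

\subsection{Shifts and volume}

Let $\Xi$ be the set of $\xi=(\xi_0,\xi_1,\dots)$ for which $M_k$ converges to a measure of full support. Changing finitely many coordinates multiplies all but finitely many $\omega^k$ by one positive continuous function. So $\Xi$ is invariant under such changes, and
\begin{equation}\label{shift}
 \omega(\xi+h)=e^h\omega(\xi)\;,\qquad \xi\in\Xi,\ h\in\CT\;,
\end{equation}
where $h$ is identified with its coefficient sequence. By (H1) the martingale $M_k$ is uniformly integrable and $\E M=m$. For a nonempty open set $O$, the event $\{M(O)>0\}$ is therefore a tail event of positive probability. Hence $\Xi$ has full measure. On $\Xi$ every matrix $A_k(\omega)$ is positive definite. By \eqref{shift} and the density of $\CT$, the measure $\nu$ has full support in $\CM$.

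Let $\pi=M/M(1)$. Substituting $v=e^{\xi_0}M(1)$ gives, for $\varphi\ge0$ and $Y=Y(\xi_1,\xi_2,\dots)\ge0$,
\begin{equation}\label{polar}
 \int Y\varphi(\omega)\,d\mu=\E\Big[Y\,M(1)^{-\theta}\int_0^\infty\varphi(v\pi)\,v^{\theta-1}\,dv\Big]\;.
\end{equation}
By (H3) and H\"older's inequality, $e^{c|\ell_h|}$ is $\mu$-integrable over each window for every $c$. In particular $b_h\in L^2(K_j,\nu)$. Moreover
\begin{equation}\label{weight}
 e^{U(v\pi)}=v^a\,\pi(f_1)^a\,e^{v\pi(f_2)}\;.
\end{equation}
So the distribution of $V$ under $\nu$ has density at most $Cv^{\vartheta-1}$ on $(0,1]$, and $\nu$ is finite in the conservative regime.

\begin{lemma}\label{lem:static}
If $\varphi\in C_c(\CM)$, then $\varphi(\omega^k)\to\varphi(\omega)$ in $L^1(\mu)$ and in $L^2(\mu)$. In the conservative regime, $\nu^k(\R^{k+1})\to\nu(\CM)$.
\end{lemma}

\begin{proof}
The function $x\mapsto x^{-p\theta}$ is convex or concave. By Jensen's inequality, $\E[M_k(1)^{-p\theta}]$ is bounded by $\E[M(1)^{-p\theta}]$ in the first case and by $m(1)^{-p\theta}$ in the second. Thus $M_k(1)^{-\theta}$ is uniformly integrable. Formula \eqref{polar} also holds for $M_k$. Applied to $|\varphi|^q$, its inner integral is bounded and converges almost surely. So the $L^q$ norms converge, and together with almost everywhere convergence this gives the first claim. For the second, apply the same argument to $e^U$, using \eqref{weight}.
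\end{proof}

\subsection{Integration by parts}

Let $\CC$ be the algebra of functions
\[
 F(\omega)=q\big(\omega(h_0),\dots,\omega(h_r)\big)\;,\qquad h_0=1,\quad h_1,\dots,h_r\in\CT\;,
\]
where $q$ is smooth and vanishes when its first argument is outside a compact subset of $(0,\infty)$. Let $\CC'$ be the larger algebra in which the $h_i$ are only continuous. With $DF=\sum_i(\partial_iq)h_i$, we have
\[
 \partial_hF(\omega):=\frac{d}{dt}\Big|_{t=0}F(e^{th}\omega)=\omega(h\,DF)\;.
\]
By approximating the $h_i$ uniformly, any $F\in\CC'$ can be approximated by elements of $\CC$ supported in a fixed window, with both $F$ and $DF$ converging uniformly.

A \emph{test field} is a finite sum $Z=\sum_iG_ih_i$ with $G_i\in\CC$ and $h_i\in\CT$. We set
\[
 \dv Z=\sum_i\big(\partial_{h_i}G_i+G_ib_{h_i}\big)\;,\qquad \|Z\|^2=\int\omega(Z^2)\,d\nu\;.
\]
The function $\dv Z$ lies in $L^2(\nu)$ and vanishes outside a window.

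\begin{lemma}\label{lem:ibp}
For $G\in\CC'$ and $h\in\CT$, we have $\int(\partial_hG+Gb_h)\,d\nu=0$. Consequently $\int F\dv Z\,d\nu=-\int\omega(Z\,DF)\,d\nu$ for $F\in\CC'$ and every test field $Z$.
\end{lemma}

\begin{proof}
By \eqref{shift} and a translation in finitely many coordinates,
\[
 \int(Ge^U)(e^{th}\omega)\,d\mu=\int Ge^U\exp\Big(t\ell_h-\frac{t^2}2\sum_{i\ge1}(h^i)^2\Big)\,d\mu\;.
\]
For $|t|\le1$ both integrands vanish outside a fixed window, on which $e^{c|\ell_h|}$ is integrable. We may therefore differentiate at $t=0$, which gives the first claim. The second follows by taking $G=FG_i$ and $h=h_i$.
\end{proof}

For $F\in\CC$, put
\[
 LF=\dv DF=\sum_i(\partial_iq)\,b_{h_i}+\sum_{i,j}(\partial_i\partial_jq)\,\omega(h_ih_j)\;.
\]
By Lemma \ref{lem:ibp},
\[
 \CE(F,G):=\int\omega(DF\,DG)\,d\nu=-\int G\,LF\,d\nu\;,\qquad F,G\in\CC\;.
\]
So $\CE$ is closable. We denote its closure by $(\CE,H)$ and its semigroup by $T_t$, and we write $\CE(F)=\CE(F,F)$. Note that $\CC'\subset H$. We will often use the following consequence of closedness: if $F_j\to F$ in $L^2$, $F_j\in H$ and $\liminf\CE(F_j)<\infty$, then $F\in H$ and $\CE(F)\le\liminf\CE(F_j)$.

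\begin{proposition}\label{prop:exist}
There is a symmetric Markov solution with semigroup $T_t$.
\end{proposition}

\begin{proof}
We recall the argument of \cite{DS22,Pia25}. The algebra $\CC$ is uniformly dense in $C_c(\CM)$. It is stable under composition with smooth functions vanishing at $0$, and $D$ obeys the chain rule. Hence $(\CE,H)$ is a regular, strongly local Dirichlet form. It is associated with a $\nu$-symmetric diffusion which is not killed inside $\CM$ \cite[Sections 3.1, 4.5 and 7.2]{FOT11}. Each $F\in\CC$ is in the domain of the generator, so $F(\omega_t)-\int_0^tLF(\omega_s)\,ds$ is a martingale for almost every starting point \cite[Section 5.2]{FOT11}. Apply this to the functions $\chi_j(V)\omega(e_i)$ and to their pairwise products, where $\chi_j\in C_c^\infty(0,\infty)$ equals $1$ near $[1/j,j]$. This identifies the drifts and covariations required in Definition \ref{def:sol}.
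\end{proof}

\subsection{Weak derivatives}

A \emph{$k$-slice} is the copy of $\R^{k+1}$ in $\Xi$ obtained by fixing $\xi_{>k}=(\xi_{k+1},\xi_{k+2},\dots)$. Along each slice, $\tilde\nu$ has a smooth positive density and $A_k(\omega)$ is smooth.

\begin{definition}
A measurable function $F$ on $\Xi$ is \emph{weakly differentiable} if, for every $k$, its restriction to almost every $k$-slice is in $W^{1,1}_{\rm loc}$. Writing $\nabla_k$ for the gradient along $k$-slices, we set
\[
 \Gamma(F)=\sup_k\,\nabla_kF\cdot A_k(\omega)^{-1}\nabla_kF=\sup\big\{(\partial_hF)^2:h\in\CT,\ \omega(h^2)\le1\big\}
\]
and $\CE^+(F)=\int\Gamma(F)\,d\tilde\nu$. The space $W$ consists of the weakly differentiable $F\in L^2(\tilde\nu)$ with $\CE^+(F)<\infty$.
\end{definition}

The quantity under the first supremum increases with $k$. We regard functions on $\CM$ as functions on $\Xi$, so that $L^2(\nu)$ is a closed subspace of $L^2(\tilde\nu)$. Elements of $W$ are not assumed to be functions of $\omega$.

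For $F\in\CC'$ we have $\Gamma(F)=\omega((DF)^2)$, because $\CT$ is dense in $L^2(\omega)$. If $F_j\in\CC$ converges to $F$ in $H$, then a subsequence converges in $W^{1,2}_{\rm loc}$ on almost every slice, and Fatou's lemma gives $\CE^+(F-F_j)\to0$. Thus
\begin{equation}\label{HinW}
 H\subset W\;,\qquad \CE^+=\CE\quad\text{on }H\;.
\end{equation}

The next lemma gives the criterion for membership in $W$ that a solution of \eqref{sde} will supply. Some care is needed because test fields depend on $\xi$ only through $\omega$.

\begin{lemma}\label{lem:dual}
Let $u\in L^2(\nu)$, and suppose that $|\int u\dv Z\,d\nu|\le A\|Z\|$ for all test fields $Z$. Then $u\in W$ and $\CE^+(u)\le A^2$.
\end{lemma}

\begin{proof}
By the Riesz theorem there is $w\in L^2(\nu(d\omega)\omega(dx))$, of norm at most $A$, with $\int u\dv Z\,d\nu=-\int\omega(wZ)\,d\nu$. Fix a strictly positive $h\in\CT$ and put $w_h=\omega(wh)$. By approximation and Lemma \ref{lem:ibp}, every $G\in\CC'$ satisfies
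\begin{equation}\label{two}
 \int(\partial_hG+Gb_h)\,d\nu=0\;,\qquad\int u\,(\partial_hG+Gb_h)\,d\nu=-\int w_hG\,d\nu\;.
\end{equation}

Since $h>0$, each $\omega\in\CM$ can be written uniquely as $e^{sh}\eta$ with $s\in\R$ and $\eta$ a probability measure. In these coordinates $\partial_h=\partial_s$, and a set lies in a window exactly when $s$ is bounded on it. The algebra $\CC'$ is invariant under translation in $s$. Hence \eqref{two} holds for the convolution $\alpha*G$ in the variable $s$, for every $\alpha\in C_c^\infty(\R)$. As $\partial_s(\alpha*G)=\alpha'*G$, the monotone class theorem extends this to $\alpha*G$ for all bounded Borel $G$ supported in a window. Take $G=\alpha_0(s)\beta(\eta)$ and let $\alpha_0$ tend to a Dirac mass. We conclude that \eqref{two} holds for $\alpha(s)\beta(\eta)$ whenever $\beta$ is bounded and Borel.

Now decompose $\Xi$ into lines $\xi+\R h$. On each line $\eta$ is constant, $s$ increases at unit speed, and $\tilde\nu$ has a positive continuous density. Disintegrating over $\eta$ gives $\nu=\varrho(s,\eta)\,ds\,\bar\nu(d\eta)$, where each $\varrho(\cdot,\eta)$ is a mixture of positive continuous functions. By Fatou's lemma $\varrho(\cdot,\eta)$ is lower semicontinuous, so it is locally bounded away from zero. Using countably many $\alpha$ in \eqref{two}, we find for almost every $\eta$ that
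\[
 \partial_s\varrho=b_h\varrho\;,\qquad \partial_s(u\varrho)=(w_h+ub_h)\varrho
\]
in the sense of distributions. The right-hand sides are locally integrable. Therefore $u=(u\varrho)/\varrho$ has a version which is locally absolutely continuous in $s$, with derivative $w_h$.

This shows that $\partial_hu=\omega(wh)$ on almost every line $\xi+\R h$. Both $u$ and $\omega(wh)$ are locally integrable on almost every slice, and each $\CT_k$ has a basis of positive functions. So $u$ is weakly differentiable and $\Gamma(u)\le\omega(w^2)$.
\end{proof}

\section{Poisson sampling}\label{sec:sampling}

We now prove that $H$ and $W$ agree on windows. Until Corollary \ref{cor:HW} we take $U=0$, so that $\tilde\nu=\mu$.

Fix $N>0$. A \emph{sample} is a finite tuple $x=(x_1,\dots,x_r)$ of points of $S$, and we write $|x|=r$. A Poisson process of intensity $N\omega$, listed in random order, has law
\[
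 \Poi_\omega(dx)=e^{-NV}\frac{N^r}{r!}\,\omega^{\otimes r}(dx)\qquad\text{on }\{|x|=r\}\;.
\]
Let $\Lambda(d\xi,dx)=\mu(d\xi)\Poi_\omega(dx)$, and let $\Lambda_r$ be its restriction to $\{|x|=r\}$. Then
\begin{equation}\label{addpoint}
 \Lambda_{r+1}(d\xi,dx,dy)=\frac N{r+1}\,\Lambda_r(d\xi,dx)\,\omega(dy)\;.
\end{equation}
Fix an integer $r_0\ge1$ with $r_0+\theta>0$. By \eqref{polar}, $\int(1+V^2)\,d\Lambda_r<\infty$ for $r\ge r_0$. For $|x|\ge r_0$ we can therefore define the \emph{posterior} $\Pi_x$, the conditional law of $\xi$ given $x$. We write $\Var_x$ and $\Cov_x$ for its variance and covariance, and $\bar\omega_x=\Pi_x(\omega)$ for the posterior mean of $\omega$.

\subsection{The posterior}

We use the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL76}. It says that if $e^{-\Phi}$ is a probability density on $\R^d$, with $\Phi$ smooth and $\nabla^2\Phi$ positive definite, then
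\begin{equation}\label{BL}
 \Var_{e^{-\Phi}}(F)\le\int\nabla F\cdot(\nabla^2\Phi)^{-1}\nabla F\;e^{-\Phi}
\end{equation}
for all $F\in C^1$ of finite variance. It extends to $F\in W^{1,2}_{\rm loc}$ of finite variance by a partition of unity and mollification.

\begin{lemma}\label{lem:posterior}
Let $F\in W$. For $\Lambda$-almost every $x$ with $|x|\ge r_0$,
\[
 \Var_x(F)\le\frac1N\,\Pi_x(\Gamma(F))\;,\qquad \Var_x(\omega(g))\le\frac1N\,\bar\omega_x(g^2)\quad\text{for all }g\in C(S)\;.
\]
\end{lemma}

\begin{proof}
We first identify $\Pi_x$ by the change of measure of Kahane and Peyri\`ere \cite{KP76}. Let $\PP_x$ be the law under which $\xi_1,\xi_2,\dots$ are independent Gaussians of variance $1$ and means $c_i(x)=\sum_le_i(x_l)$. Let $m_r=\E[M^{\otimes r}]$. For every $k$, the measure $M$ is $\exp(\sum_{i=1}^k\xi_ie_i)$ times a measure depending only on $\xi_{>k}$. Completing the square in $\xi_1,\dots,\xi_k$ gives
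\[
 \E\big[Y\,M^{\otimes r}(B)\big]=\int_B\PP_x(Y)\,m_r(dx)
\]
for Borel $B\subset S^r$ and $Y=Y(\xi_1,\dots,\xi_k)\ge0$. Since $m_r$ is $\sigma$-finite by (H2), it follows that $\PP(d\xi)M^{\otimes r}(dx)=m_r(dx)\PP_x(d\xi)$. Hence, for almost every $x$ with $|x|=r\ge r_0$,
\begin{equation}\label{posterior}
 \Pi_x\ \propto\ e^{(\theta+r)\xi_0-NV}\,d\xi_0\otimes\PP_x\;.
\end{equation}
In particular, by Kolmogorov's zero-one law, the tail $\sigma$-algebra of $(\xi_i)$ is trivial under $\Pi_x$.

Given $\xi_{>k}$, the law of $(\xi_0,\dots,\xi_k)$ under $\Pi_x$ has density proportional to $e^{-\Phi}$, where
\[
 \Phi=-(\theta+r)\xi_0+\frac12\sum_{i=1}^k(\xi_i-c_i(x))^2+NV\;.
\]
By \eqref{shift}, $\partial_i\partial_jV=\omega(e_ie_j)$. So $\nabla^2\Phi\ge NA_k(\omega)$.

A $\mu$-null set is $\Pi_x$-null for almost every $x$. Thus for almost every $x$ we have $F\in L^2(\Pi_x)$, and $F\in W^{1,2}_{\rm loc}$ on $\Pi_x$-almost every slice. Applying \eqref{BL} on each slice and integrating,
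\[
 \Pi_x\Big(\big(F-\Pi_x(F\,|\,\xi_{>k})\big)^2\Big)\le\frac1N\,\Pi_x(\Gamma(F))\;.
\]
By backward martingale convergence and tail triviality, the left side tends to $\Var_x(F)$ as $k\to\infty$. The same argument applies to $\omega(g)$. This function is smooth on every slice, lies in $L^2(\Pi_x)$ as soon as $V$ does, and satisfies $\Gamma(\omega(g))=\omega(g^2)$.
\end{proof}

\subsection{Poisson averages}

Next we pass from functions of the sample back to functions of the measure. For a symmetric function $G$ of the sample, put
\[
 \sB G(\omega)=\Poi_\omega(G)\;,\qquad \Delta_yG(x)=G(x,y)-G(x)\;.
\]

\begin{lemma}\label{lem:average}
Let $G\in L^2(\Lambda)$ be a symmetric function of $x$ which vanishes for $|x|<r_0$. Then $\sB G$ is weakly differentiable and
\begin{equation}\label{discrete}
 \CE^+(\sB G)\le N^2\iint(\Delta_yG)^2\,\omega(dy)\,d\Lambda\;.
\end{equation}
Moreover $\chi(V)\,\sB G\in H$ for every $\chi\in C_c^\infty(0,\infty)$.
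\end{lemma}

\begin{proof}
We have $\Poi_\omega(G^2)<\infty$ almost everywhere. The density
\[
 \frac{d\Poi_{e^h\omega}}{d\Poi_\omega}(x)=\exp\Big(\sum_lh(x_l)-N\omega(e^h-1)\Big)
\]
depends smoothly on $h\in\CT_k$ as an element of $L^2(\Poi_\omega)$. So $\sB G$ is smooth on almost every slice, and almost everywhere
\begin{align*}
 \partial_h\sB G&=\Poi_\omega\Big(G\cdot\Big(\sum_lh(x_l)-N\omega(h)\Big)\Big)\\
 &=N\iint h(y)\,\Delta_yG(x)\,\omega(dy)\,\Poi_\omega(dx)\;.
\end{align*}
The second equality is the Mecke formula, which here follows from the symmetry of $G$ and the formula for $\Poi_\omega$. The Cauchy--Schwarz inequality applied to the second line gives \eqref{discrete}.

Under $\Poi_\omega$, the sum $\sum_lh(x_l)$ has mean $N\omega(h)$ and variance $N\omega(h^2)$. So the first line gives $\Gamma(\sB G)\le N\Poi_\omega(G^2)$. Together with $(\sB G)^2\le\Poi_\omega(G^2)$ and the Leibniz rule, this yields
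\begin{equation}\label{crude}
 \|\chi(V)\sB G\|_{L^2(\mu)}^2+\CE^+(\chi(V)\sB G)\le C_{\chi,N}\|G\|_{L^2(\Lambda)}^2\;.
\end{equation}
If $G=\one_{\{|x|=r\}}\prod_lg(x_l)$ with $g\in C(S)$ and $r\ge r_0$, then
\[
 \chi(V)\,\sB G=\chi(V)\,e^{-NV}\frac{(N\omega(g))^r}{r!}\in\CC'\subset H\;.
\]
Each $\Lambda_r$ with $r\ge r_0$ is finite. By polarization and the Stone--Weierstrass theorem, linear combinations of these functions are dense among the $G$ in the statement. The last claim now follows from \eqref{crude} and \eqref{HinW}.
\end{proof}

\subsection{Density of cylinder functions}

For $F\in L^2(\mu)$, define
\[
 G_N(x)=\one_{\{|x|\ge r_0\}}\Pi_x(F)\;,\qquad R_N(F)=\int(F-G_N)^2\,d\Lambda\;.
\]
By \eqref{posterior} and Jensen's inequality, $G_N$ is symmetric and lies in $L^2(\Lambda)$.

\begin{theorem}\label{thm:sampling}
Let $U=0$, and let $F\in W$ vanish outside a window. Then $F\in H$ and
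\[
 \CE(F)=\lim_{N\to\infty}NR_N(F)\;.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon_N=Nr_0\int_{\{|x|\le r_0\}}F^2\,d\Lambda$. On a window, $\Poi_\omega(|x|\le r_0)$ is exponentially small in $N$, so $\varepsilon_N\to0$. Integrating the first bound of Lemma \ref{lem:posterior} over $x$ gives
\begin{equation}\label{upper}
 NR_N(F)\le\CE^+(F)+\varepsilon_N\;.
\end{equation}

Next we estimate the right side of \eqref{discrete} for $G=G_N$. Let $r\ge r_0$. By \eqref{addpoint}, $G_N(x,y)$ is the conditional expectation of $F$ given $(x,y)$ under the finite measure $\Lambda_r(d\xi,dx)\,\omega(dy)$. So for almost every $x$ and all $g\in C(S)$,
\[
 \Pi_x\big(F\,\omega(g)\big)=\int G_N(x,y)\,g(y)\,\bar\omega_x(dy)\;.
\]
Subtract $G_N(x)\bar\omega_x(g)$ and use the second bound of Lemma \ref{lem:posterior}:
\[
 \Big(\int\Delta_yG_N(x)\,g(y)\,\bar\omega_x(dy)\Big)^2=\Cov_x(F,\omega(g))^2\le\frac1N\Var_x(F)\,\bar\omega_x(g^2)\;.
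\]
Continuous functions are dense in $L^2(\bar\omega_x)$. Therefore
\[
 \int(\Delta_yG_N(x))^2\,\bar\omega_x(dy)\le\frac1N\Var_x(F)\;.
\]
It follows that the samples with $|x|\ge r_0$ contribute at most $NR_N(F)$ to the right side of \eqref{discrete}. By \eqref{addpoint} and Jensen's inequality, those with $|x|=r_0-1$ contribute $Nr_0\int G_N^2\,d\Lambda_{r_0}\le\varepsilon_N$. Smaller samples contribute nothing. Hence
\begin{equation}\label{lower}
 \CE^+(\sB G_N)\le NR_N(F)+\varepsilon_N\;.
\end{equation}

By Jensen's inequality and \eqref{upper}, $\|F-\sB G_N\|^2_{L^2(\mu)}\le R_N(F)\to0$. Choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, such that $\chi(V)=1$ near a window outside which $F$ vanishes. By Lemma \ref{lem:average}, $F_N=\chi(V)\sB G_N$ belongs to $H$, and $F_N\to F$ in $L^2(\mu)$. The function $\Gamma(\chi(V))=V\chi'(V)^2$ is bounded and vanishes where $F\ne0$. So the Leibniz rule gives
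\[
 \CE(F_N)^{1/2}\le\CE^+(\sB G_N)^{1/2}+C\|\sB G_N-F\|_{L^2(\mu)}\;.
\]
From \eqref{lower}, \eqref{upper} and closedness, we conclude that $F\in H$ and
\[
 \CE(F)\le\liminf_{N\to\infty}NR_N(F)\le\limsup_{N\to\infty}NR_N(F)\le\CE^+(F)\;.
\]
The two ends are equal by \eqref{HinW}.
\end{proof}

We now restore the potential and relax the condition on the support.

\begin{corollary}\label{cor:HW}
Let $U$ be as in Section \ref{sec:chaos}, and let $F\in W$. Then $F\in H$ in each of the following cases:
\begin{enumerate}[(a)]
\item $F$ vanishes outside a window;
\item $\int F^2V^{-1}\,d\tilde\nu<\infty$;
\item $\vartheta\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), Theorem \ref{thm:sampling} gives approximations from $\CC$ in the form norm for $U=0$. After multiplication by a cutoff in $V$, they are supported in one window. There $U$ is bounded, so they also converge in the form norm for $U$.

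In the other cases it suffices to find $\chi_j\in C_c^\infty(0,\infty)$, with $0\le\chi_j\le1$ and $\chi_j\to1$, such that $\int F^2V\chi_j'(V)^2\,d\tilde\nu$ stays bounded. Indeed, $\chi_j(V)F$ is then bounded in $H$ by (a), and converges to $F$ in $L^2$. For large volumes we let $\chi_j$ decrease on $[j,2j]$, with $v\chi_j'(v)^2\le C/j$. In case (b) we let it increase on $[1/j,2/j]$, with $v\chi_j'(v)^2\le C/v$.

In case (c) we may assume that $F$ is bounded, since truncation does not increase $\CE^+$. We let $\chi_j$ increase on $[j^{-2},j^{-1}]$, with $|\chi_j'(v)|\le C/(v\log j)$. Then
\begin{equation}\label{logcut}
 \int_{\{V\le1\}}V\chi_j'(V)^2\,d\nu\le\frac C{(\log j)^2}\int_{j^{-2}}^{j^{-1}}v^{\vartheta-2}\,dv\le\frac C{\log j}\;,
\end{equation}
which gives the required bound.
\end{proof}

\section{Identification of the dynamics}\label{sec:dynamics}

We now prove Theorems \ref{thm:unique} and \ref{thm:galerkin}. In each argument the dynamics produces a function in $W$, and Corollary \ref{cor:HW} places that function in $H$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\nu)$.

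We begin with a consequence of It\^o's formula. Let $(\omega_t)$ be a weak solution and let $F\in\CC$. Up to the exit time of any window,
\begin{equation}\label{mart}
 F(\omega_t)-F(\omega_0)-\int_0^tLF(\omega_s)\,ds
\end{equation}
is a martingale, and its quadratic variation grows at a rate bounded in terms of $F$ only. The exit times increase to $\zeta$, and $F$ is continuous on $\CM_\delta$. So \eqref{mart} is a martingale on $[0,\infty)$.

\subsection{Symmetric Markov solutions}

\begin{proof}[Proof of Theorem \ref{thm:unique}(i)]
Existence is Proposition \ref{prop:exist}. Let $\hat T_t$ be the transition function on $\CM$ of any symmetric Markov solution. It acts as a semigroup of symmetric contractions on $L^2(\nu)$. By \eqref{mart},
\[
 \hat T_tF-F=\int_0^t\hat T_sLF\,ds\;,\qquad F\in\CC\;.
\]
So the semigroup is strongly continuous and its generator extends $L$. Its closed form $(\hat\CE,\hat H)$ therefore extends $(\CE,H)$. We will show that $\hat H=H$.

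\emph{Step 1: $\hat H\subset W$.} Let $u\in\hat H$ and let $Z=\sum_iG_ih_i$ be a test field. Choose a window $K$ containing the supports of the $G_i$, and functions $F_i\in\CC$ with $F_i(\omega)=\omega(h_i)$ near $K$. Set
\[
 \Theta(z,z')=\sum_iG_i(z)\big(F_i(z')-F_i(z)\big)\;,\qquad J_t(dz,dz')=\frac1t\,\nu(dz)\,\hat T_t(z,dz')\;.
\]
The measure $J_t$ on $\CM\times\CM$ is symmetric.

Write $L_t=(\hat T_t-1)/t$ and $k_t=(1-\hat T_t\one)/t$. Take $\chi\in\CC$ with $0\le\chi\le1$ and $\chi=1$ near $K$. On $K$ we have $0\le k_t\le-L_t\chi$ and $L\chi=0$. Thus $k_t\to0$ in $L^2(K,\nu)$ as $t\to0$. For $F,G\in\CC$, expanding the products gives
\begin{align*}
 \frac1t\int\big(G(z')+G(z)\big)&\big(F(z')-F(z)\big)\,\hat T_t(z,dz')\\
 &=\big(L_t(FG)+GL_tF-FL_tG+FGk_t\big)(z)\;,\\
 \frac1t\int\big(G(z')-G(z)\big)&\big(F(z')-F(z)\big)\,\hat T_t(z,dz')\\
 &=\big(L_t(FG)-GL_tF-FL_tG-FGk_t\big)(z)\;.
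\end{align*}
Also $L(FG)=GLF+FLG+2\omega(DF\,DG)$, and $L_tF\to LF$ in $L^2(\nu)$. Using the symmetry of $J_t$ and the first identity with $(F,G)=(F_i,G_i)$, we get
\begin{align*}
 \int\big(u(z')-u(z)\big)\Theta\,dJ_t&=\int u(z)\big(\Theta(z',z)-\Theta(z,z')\big)\,dJ_t\\
 &\longrightarrow-2\langle u,\dv Z\rangle\;.
\end{align*}
The second identity with $(F,G)=(F_i,F_j)$, multiplied by $G_iG_j$, gives $\int\Theta^2\,dJ_t\to2\|Z\|^2$. Finally, by the spectral theorem,
\[
 \int\big(u(z')-u(z)\big)^2\,dJ_t\le-2\langle u,L_tu\rangle\le2\hat\CE(u)\;.
\]
The Cauchy--Schwarz inequality now gives $|\langle u,\dv Z\rangle|\le\hat\CE(u)^{1/2}\|Z\|$. So $u\in W$ by Lemma \ref{lem:dual}.

\emph{Step 2: reduction to windows.} Let $\hat R=\int_0^\infty e^{-t}\hat T_t\,dt$, and let $\varphi\in L^2(\nu)$ be bounded and nonnegative. With $c_j=\one_{\CM\setminus K_j}$, define
\[
 u_{j,l}(z)=\mathbf E_z\int_0^\zeta\exp\Big(-t-l\int_0^tc_j(\omega_s)\,ds\Big)\varphi(\omega_t)\,dt\;.
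\]
Then $0\le u_{j,l}\le\hat R\varphi$, and the Markov property gives $u_{j,l}=\hat R(\varphi-lc_ju_{j,l})$. Hence $u_{j,l}\in\hat H$ and
\[
 \hat\CE(u_{j,l})+\langle u_{j,l},u_{j,l}\rangle+l\langle c_ju_{j,l},u_{j,l}\rangle=\langle\varphi,u_{j,l}\rangle\le\langle\varphi,\varphi\rangle\;.
\]
As $l\to\infty$, these functions decrease to some $u_j\in\hat H$ which vanishes outside $K_j$ and has $\hat\CE(u_j)\le\langle\varphi,\varphi\rangle$. By Step 1 and Corollary \ref{cor:HW}(a), $u_j\in H$.

For $t<\zeta$, the path on $[0,t]$ stays in some window. Therefore $u_j\uparrow\hat R\varphi$, and closedness gives $\hat R\varphi\in H$. Such functions span a dense subspace of $\hat H$, and $H$ is closed in $\hat H$. So $\hat H=H$ and $\hat T_t=T_t$ on $L^2(\nu)$.

By the Markov property, expectations of products $\prod_i\varphi_i(\omega_{t_i})$ with $\varphi_i\in C_c(\CM)$ are now determined for almost every starting point. Countably many of these determine the law of a continuous path in $\CM_\delta$.
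\end{proof}

\subsection{Reversible solutions}

\begin{proof}[Proof of Theorem \ref{thm:unique}(ii)]
Normalize $\nu$ to be a probability measure. By Corollary \ref{cor:HW}(c), $W=H$. In particular $\one\in H$ has zero energy, so $T_t\one=\one$ and the Markov solution has infinite lifetime.

Let $(\omega_t)$ be as in the statement. Fix $s<T$ and a random variable $\Psi$ with $|\Psi|\le1$ which depends on the path up to time $s$. For $t\in[s,T]$, define $v_t\in L^2(\nu)$ by $v_t(\omega_t)=\mathbf E[\Psi\,|\,\omega_t]$. Then $|v_t|\le1$, and $t\mapsto v_t$ is weakly continuous. By \eqref{mart},
\begin{equation}\label{forward}
 \langle v_t-v_s,F\rangle=\int_s^t\langle v_{t'},LF\rangle\,dt'\;,\qquad F\in\CC\;.
\end{equation}

We claim that $v_t\in H$ for almost every $t$, with $\int_s^T\CE(v_t)\,dt\le2$. Let $\check\omega_t=\omega_{T-t}$, and let $\check Y^h$ be its martingales. For $G\in\CC$, $h\in\CT$ and $s\le t_1<t_2\le T$, consider the It\^o integrals
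\[
 \int_{t_1}^{t_2}G(\omega_t)\,d\omega_t(h)\qquad\text{and}\qquad\int_{T-t_2}^{T-t_1}G(\check\omega_t)\,d\check\omega_t(h)\;.
\]
Adding their Riemann sums shows that their sum is minus the covariation of $G(\omega_t)$ and $\omega_t(h)$ on $[t_1,t_2]$. This covariation is $2\int_{t_1}^{t_2}\partial_hG(\omega_t)\,dt$. Each integral has drift part $\int_{t_1}^{t_2}(Gb_h)(\omega_t)\,dt$. Therefore
\[
 -2\int_{t_1}^{t_2}\dv(Gh)(\omega_t)\,dt=\int_{t_1}^{t_2}G(\omega_t)\,dY^h_t+\int_{T-t_2}^{T-t_1}G(\check\omega_t)\,d\check Y^h_t\;.
\]
Sum these identities to treat a step function $t\mapsto Z_t$ with values in test fields. The forward and backward integrals then each have second moment $2\int_s^T\|Z_t\|^2\,dt$. Multiplying by $\Psi$ and taking expectations,
\[
 \Big|\int_s^T\langle v_t,\dv Z_t\rangle\,dt\Big|\le\Big(2\int_s^T\|Z_t\|^2\,dt\Big)^{1/2}\;.
\]
Consequently $\int_s^T\big(2\langle v_t,\dv Z_t\rangle-\|Z_t\|^2\big)\,dt\le2$.

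The best constant in Lemma \ref{lem:dual} for $u=v_t$ is given by
\[
 A(t)^2=\sup_Z\big(2\langle v_t,\dv Z\rangle-\|Z\|^2\big)\;.
\]
This is a supremum of continuous functions of $t$, so it is the supremum of countably many of them. The maximum of finitely many is uniformly approximated by a step choice of $Z_t$. By monotone convergence, $\int_s^TA(t)^2\,dt\le2$. The claim follows from Lemma \ref{lem:dual} and $W=H$.

We can now replace the integrand in \eqref{forward} by $-\CE(v_{t'},F)$ and extend the identity to all $F\in H$. Take $F$ in a spectral subspace on which the generator of $T_t$ is bounded. The projection of $v_t$ onto this subspace then solves a linear ODE with bounded coefficient, so it equals the projection of $T_{t-s}v_s$. Hence $v_t=T_{t-s}v_s$, which means that
\[
 \mathbf E[\Psi F(\omega_t)]=\mathbf E[\Psi\,T_{t-s}F(\omega_s)]\;,\qquad F\in L^2(\nu)\;.
\]
Thus $(\omega_t)$ is Markov with semigroup $T_t$ and initial law $\nu$.
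\end{proof}

\subsection{Convergence of the Galerkin flows}

We compare the forms inside $L^2(\mu)$, using the isometries
\[
 I_kF=e^{U(\omega^k)/2}F\quad(F\in L^2(\nu^k))\;,\qquad IF=e^{U(\omega)/2}F\quad(F\in L^2(\nu))\;.
\]

\begin{proposition}\label{prop:mosco}
\begin{enumerate}[(i)]
\item For every $F\in H$ there are $F_k\in H^k$ with $I_kF_k\to IF$ in $L^2(\mu)$ and $\CE^k(F_k)\to\CE(F)$.
\item Suppose that, along a subsequence, $F_k\in H^k$, $I_kF_k\to Y$ weakly in $L^2(\mu)$, and $\CE^k(F_k)\to A<\infty$. Then $Y=IF$ for some $F\in H$ with $\CE(F)\le A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By a diagonal argument we may assume $F\in\CC$. Put $F_k=F(\omega^k)$ and $\xi'=(\xi_1,\dots,\xi_k)$. On the support of $F_k$ we have $|\xi_0|\le C(1+|\xi'|)$, and hence $A_k(\omega^k)^{-1}\le e^{C(1+|\xi'|)}$. The Lebesgue density of $\nu^k$ there is at most $e^{C(1+|\xi'|)-|\xi'|^2/2}$. Here $C$ depends on $k$ and $F$. Cutting off in $|\xi'|$ therefore shows that $F_k\in H^k$.

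For large $k$ the function $DF$ takes values in $\CT_k$, and then $\CE^k(F_k)=\int\varphi(\omega^k)\,d\mu$ with $\varphi(\omega)=\omega((DF)^2)e^{U(\omega)}$. Both claims follow from Lemma \ref{lem:static}.

(ii) Let $F=e^{-U(\omega)/2}Y\in L^2(\tilde\nu)$. We first show that $F\in W$. Fix $j$. For $k\ge j$, write $\omega^k=\exp(\sum_{i=0}^j\xi_ie_i)\hat M_k$. The measures $\hat M_k$ depend only on $\xi_{>j}$ and converge almost surely to a measure $\hat M$ of full support. By Egorov's theorem and inner regularity, there are increasing sets $B_l$ of values of $\xi_{>j}$, with $\PP(B_l)\to1$, on which $\hat M_k\to\hat M$ uniformly and $\hat M$ stays in a compact set of measures of full support.

On $O_l=(-l,l)^{j+1}\times B_l$, the quantities $A_j(\omega^k)^{\pm1}$, $U(\omega^k)$ and $\omega^k(1)^{-1}$ converge uniformly to bounded limits. So $F_k\to F$ weakly in $L^2(O_l,\mu)$. Moreover
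\[
 \int_{O_l}\nabla_jF_k\cdot A_j(\omega^k)^{-1}\nabla_jF_k\;e^{U(\omega^k)}\,d\mu\le\CE^k(F_k)\;,
\]
so $\nabla_jF_k$ is bounded in $L^2(O_l,\mu)$. It follows that $F$ has a weak gradient on almost every slice of $O_l$, and that $\nabla_jF_k\to\nabla_jF$ weakly. By lower semicontinuity,
\[
 \int_{O_l}\nabla_jF\cdot A_j(\omega)^{-1}\nabla_jF\,d\tilde\nu\le A\;.
\]
Letting $l\to\infty$ and then $j\to\infty$ gives $F\in W$ and $\CE^+(F)\le A$. If $\vartheta\ge1$, Corollary \ref{cor:HW}(c) finishes the proof.

Suppose that $\vartheta<1$, and let $G\in C_c^\infty(\R^{k+1})$. On a line in the direction of $\xi_0$, use the coordinate $v=\omega^k(1)$. The integrand of $\CE^k(G)$ is at least $(\partial_{\xi_0}G)^2/v=v(\partial_vG)^2$. By \eqref{weight}, the density of $\nu^k$ along the line is a multiple of $v^{\vartheta-1}e^{cv}$ with $|c|\le\|f_2\|_\infty$. Hardy's inequality states that
\[
 \int_0^\infty\psi^2v^{\vartheta-2}\,dv\le\frac4{(1-\vartheta)^2}\int_0^\infty(\psi')^2v^\vartheta\,dv\;,\qquad\psi\in C_c^\infty(0,\infty)\;.
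\]
Apply it to $G$ times a fixed cutoff equal to $1$ for $v\le1$ and to $0$ for $v\ge2$. Integrating over the lines,
\[
 \int\frac{G^2}{\omega^k(1)}\,d\nu^k\le C\Big(\CE^k(G)+\int G^2\,d\nu^k\Big)\;,
\]
with $C$ independent of $k$. This extends to $G\in H^k$, and in particular to $F_k$. Lower semicontinuity on the sets $O_l$ gives $\int F^2V^{-1}\,d\tilde\nu<\infty$. So $F\in H$ by Corollary \ref{cor:HW}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galerkin}]
Transport the forms to $L^2(\mu)$ and extend them by $+\infty$ outside their domains. Proposition \ref{prop:mosco} says that they converge in the sense of Mosco. For closed forms, densely defined or not, this is equivalent to strong convergence of the resolvents \cite[Theorem 2.4.1]{Mos94}. Thus $I_kR^kI_k^*\to IRI^*$ strongly, where $R^k$ and $R$ are the $1$-resolvents of $\CE^k$ and $\CE$.

For $t>0$, the function $y\mapsto e^{t(1-1/y)}$ extends continuously to $[0,1]$ with value $0$ at $0$. Applying it to these operators gives $I_kT^k_tI_k^*\to IT_tI^*$ strongly, where $T^k_t$ is the semigroup of $\CE^k$. For $\varphi\in C_c(\CM)$, multiplication by $\varphi(\omega^k)$ converges strongly to multiplication by $\varphi(\omega)$, and $I_k\varphi(\omega^k)\to I\varphi$ by Lemma \ref{lem:static}. The $k$-th expectation in the theorem equals
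\[
 \big\langle\varphi_0,\;T^k_{t_1}\varphi_1T^k_{t_2-t_1}\cdots T^k_{t_r-t_{r-1}}\varphi_r\big\rangle_{L^2(\nu^k)}\;,
\]
with each $\varphi_i$ evaluated at $\omega^k$. So it converges to the stated limit.

Now consider the conservative regime. The total masses converge by Lemma \ref{lem:static}. The cutoffs $\chi_j(\omega^k(1))$ from case (c) of Corollary \ref{cor:HW} lie in $H^k$. As $j\to\infty$ they converge to $1$, and their energies tend to zero as in \eqref{logcut}. Hence the Galerkin flows do not explode.

For $F\in\CC$, reversibility expresses an increment of $F(\omega^k_t)$ as half the difference of a forward and a backward martingale increment \cite[Section 5.7]{FOT11}. The quadratic variations of these martingales grow at rate at most $2\sup_\omega\omega((DF)^2)$. So in stationarity
\[
 \mathbf E\,|F(\omega^k_t)-F(\omega^k_s)|^4\le C_F|t-s|^2
\]
uniformly in $k$. A countable subset of $\CC$ separates the points of the compact space $\CM_\delta$, so the laws are tight in $C([0,\infty),\CM_\delta)$. The first part of the theorem identifies the limit. All the processes stay in $\CM$, so the convergence holds in $C([0,\infty),\CM)$.
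\end{proof}

\section{Applications and discussion}\label{sec:applications}

\subsection{Conformal flows}\label{sec:geometry}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Let $u_1,u_2,\dots$ be an orthonormal basis of mean-zero eigenfunctions of $P$, with eigenvalues $\lambda_i>0$. Set
\[
 \kappa=\frac{n^2\sigma^2}2\;,\qquad e_i=\Big(\frac\kappa{\lambda_i}\Big)^{1/2}u_i\;,\qquad \gamma^2=\frac{2\kappa}{Q_*}\;,\qquad\theta=-\frac{n\rho Q(1)}\kappa\;.
\]
By elliptic regularity, $\CT$ is dense in $C(S)$. The two inequalities in \eqref{range} read $\gamma^2<2n$ and $-\theta<2n/\gamma^2$.

We use the following results of \cite{DHKS24}. The field $\sum_{i\ge1}\xi_ie_i$ is $\gamma$ times the co-polyharmonic Gaussian field, and its covariance differs from $\gamma^2\log(1/d(x,y))$ by a bounded function. For $\gamma^2<2n$, its eigenfunction approximations $M_k$ converge to a measure $M$ with mean $m$. The mass $M(1)$ has finite moments of all orders in $(-\infty,2n/\gamma^2)$. Almost surely $M$ charges no set of zero $H^{n/2}$-capacity, so it has no atoms. This gives (H1) and (H3).

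The measure $M$ is also the limit in probability of the normalized exponentials of mollifications of the field \cite{Kah85,Sha16}. Their covariances stay bounded on compact sets away from the diagonal. By Fatou's lemma, $\E[M^{\otimes r}]$ is finite on compact sets of $r$-tuples of distinct points. It vanishes on the remaining tuples because $M$ has no atoms. This proves (H2).

Put $n\phi=\xi_0+\sum_{i\ge1}\xi_ie_i$. For $h\in\CT$,
\[
 n\,m(\phi Ph)+n\rho Qm(h)=\kappa\sum_{i\ge1}h^i\xi_i+n\rho Q(1)h^0=\kappa\,\ell_h\;.
\]
Take $U(\omega)=n\omega(f)/\kappa$ for LQF and $U(\omega)=-\theta\log\omega(f)$ for NQF. In both cases the drift in \eqref{Qflow} is $\kappa b_h$ and the quadratic variation is $2\kappa\,\omega_t(h^2)\,dt$. So \eqref{Qflow} is \eqref{sde} run at speed $\kappa$, and $\nu$ is a constant multiple of the symmetrizing measure of \cite{Pia25}.

Each $\omega^k$ is the volume form of a smooth metric conformal to $g$, and $A_k(\omega^k)$ is a constant multiple of the Calabi metric on this family. For LQF we have $\vartheta=\theta$, so $\vartheta\ge1$ means $\sigma^2\le-2\rho Q(1)/n$. The corollary now follows from Theorems \ref{thm:unique} and \ref{thm:galerkin}.
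\end{proof}

\begin{remark}
Uniqueness uses the equation only for finite combinations of eigenfunctions. The processes of \cite{Pia25} solve it for all smooth test functions, so they are the solutions identified here. The same verification applies to $P=(-\Delta)^{n/2}$ on a flat torus of odd dimension $n$, where the drift is nonlocal.
\end{remark}

\subsection{Scope of the results}

Absorption at $\delta$ is part of Definition \ref{def:sol}. When $f_2$ is constant, the volume solves
\[
 dV_t=(\vartheta+f_2V_t)\,dt+\sqrt{2V_t}\,dB_t\;,
\]
and it can reach zero exactly when $\vartheta<1$. We make no statement about continuations past that time.

All our uniqueness statements involve symmetry or time reversal. We have not proved that $(L,\CC)$ is essentially self-adjoint, and we do not exclude stationary solutions whose time reversals fail to solve the equation. The results also concern almost every starting point. They do not define the flow from a given smooth metric, since smooth volume forms make up a $\nu$-null set. Finally, the critical chaos $\gamma^2=2n$ is not covered. Its mean measure is not $\sigma$-finite, so the tail triviality used in Lemma \ref{lem:posterior} would need a different proof.

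\end{document}
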